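# Complete orbit classification and elliptic solutions of the geodesic equation in the rotating black string-(anti-)de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study test particles, and light rays with momentum along the string, in the rotating black string-(anti-)de Sitter spacetime. The generic radial motion is classified for every non-extremal value of the spin and of the cosmological constant $\Lambda\neq0$. There are exactly eight types for each sign of $\Lambda$. Fourteen of the sixteen always occur, and for the other two we give necessary and sufficient conditions in closed form. For $\Lambda>0$, bound orbits outside the event horizon, of any inclination, require $\Lambda M^2/3<100(17\sqrt5-38)/27$, and this constant is sharp. One type has two separate bound orbits inside the Cauchy horizon. We also determine when the hyperelliptic radial solution reduces to the Weierstrass function. In every such spacetime this happens for a dense set of constants of motion of measure zero, and we give explicit solutions of the lowest possible degree. All results also hold for timelike geodesics of Kerr-(anti-)de Sitter.

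## I. INTRODUCTION

A cosmological constant changes which orbits a black hole can support. An extra dimension changes them again, because momentum along it acts as a rest mass. The rotating black string-(anti-)de Sitter spacetime combines both effects and still has a separable geodesic equation.

Hagihara integrated the Schwarzschild geodesics with elliptic functions [1]. Kleinian sigma functions on the theta divisor later gave the solutions in Schwarzschild-(anti-)de Sitter [2] and Kerr-(anti-)de Sitter [3]; see [4] for a review. The black string with $\Lambda=0$ was treated in [5]. Kazempour, Saffari and Soroushfar [6] carried the sigma function solution over to strings with $\Lambda\ne0$. Uniform Weierstrass formulas now exist for Kerr [7] and for five-dimensional Kerr-(anti-)de Sitter [8]. The four-dimensional timelike problem with $\Lambda\neq0$ is still regarded as requiring hyperelliptic functions [8].

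Orbit classifications valid for all parameters are known for Kerr [9,10] and for Schwarzschild-(anti-)de Sitter [2,10,11]. With both rotation and $\Lambda$, the orbit tables of [3,6] were read from diagrams drawn for selected spins and Carter constants, with a dimensionless cosmological constant of size $10^{-5}$. For general $\Lambda$, Stuchlík and Slaný analysed equatorial circular orbits [12], and the constants of spherical orbits are given in [13].

In this paper we strengthen both the classification and the analytical solution of [3,6]. We first prove the full list of generic radial types, including the positions of the turning points relative to the horizons, and find exactly which spacetimes admit each type (Theorems 1 and 2). We then decide when the radial motion can be solved without Kleinian functions (Theorem 3) and give explicit Weierstrass solutions with six distinct radial zeros. To our knowledge, neither these solutions nor the type with two inner bound orbits has been reported before.

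## II. ROTATING BLACK STRING-(ANTI-)DE SITTER SPACETIME

### A. The geodesic equations

We set $M=1$ and $\lambda=\Lambda M^2/3\ne0$. The metric of [6] is $ds^2=g+dw^2$, where

$$
g=-\frac{\Delta}{\chi^2\rho^2}(dt-a\sin^2\!\theta\,d\varphi)^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\!\theta}{\chi^2\rho^2}\big(a\,dt-(r^2+a^2)d\varphi\big)^2 .
$$

Here $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+\lambda a^2\cos^2\theta$, $\chi=1+\lambda a^2$ and

$$
\Delta=-\lambda r^4+\eta r^2-2r+a^2,\qquad \eta=1-\lambda a^2 .
$$

We assume $a>0$, $\chi>0$ and a non-extremal string. For $\lambda>0$ this means that $\Delta$ has simple zeros $r_n<0<r_-<r_+<r_c$. For $\lambda<0$ it has simple zeros $0<r_-<r_+$, and we put $r_n=-\infty$, $r_c=\infty$.

The Hamilton–Jacobi equation separates [14,6]. Its constants are the energy $E$, the angular momentum $L$, the Carter constant $K$ and the momentum $J$ along $w$. Let $\mu=\varepsilon+J^2$, with $\varepsilon=1$ for particles and $\varepsilon=0$ for light. The case $\mu=0$ is the elliptic problem of light in four dimensions [3], so we take $\mu>0$ and define

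$$
k=\frac K\mu,\qquad p(x)=\frac{\chi}{\sqrt\mu}\big[(x+a^2)E-aL\big]=\alpha x+\beta .
$$

We use $(\alpha,\beta,k)$ as constants of motion, and the Mino time [15] $d\gamma=\sqrt\mu\,d\tau/\rho^2$. The radial and latitudinal equations of [6] become

$$
\Big(\frac{dr}{d\gamma}\Big)^2=R(r)=p(r^2)^2-\Delta\,(r^2+k)=G(r^2)+2r(r^2+k), \tag{1}
$$

$$
\Big(\frac{d(a\cos\theta)}{d\gamma}\Big)^2=-G(-a^2\cos^2\theta). \tag{2}
$$

Both involve the same cubic,

$$
G(x)=p(x)^2-(1-\lambda x)(x+a^2)(x+k)=\lambda x^3+c_4x^2+c_2x+c_0,
$$

$$
c_4=\alpha^2-\eta+\lambda k,\qquad c_2=2\alpha\beta-a^2-\eta k,\qquad c_0=\beta^2-a^2k. \tag{3}
$$

The product metric $g+dw^2$ is not an Einstein metric. The Einstein strings built on $g$ are warped, $\Omega(w)^2g+dw^2$, as in [16]. For any $\Omega$, the quantity $\mu=\Omega^2(\varepsilon+\dot w^2)$ is conserved, and (1) and (2) hold with $d\gamma=\sqrt\mu\,d\tau/(\Omega^2\rho^2)$. Our results on $r(\gamma)$ therefore apply to warped strings too. For $J=0$ and $\varepsilon=1$ they apply to Kerr-(anti-)de Sitter itself.

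### B. Types of latitudinal motion

Equation (2) confines $x=-a^2\cos^2\theta$ to $[-m,0]$, where $m=\min(a^2,k)$. Note that $G(-m)=p(-m)^2\ge0$.

Let $\mathcal A$ be the open set of constants with $k>0$ for which $G<0$ somewhere in $[-m,0]$. Any other geodesic has constant $\theta$, and a small increase of $k$ moves its constants into $\mathcal A$. We call constants in $\mathcal A$ *generic* if $R$ has six simple zeros, none of them at $0$, at $\pm i\sqrt k$ or on a horizon. This removes only a proper algebraic subset.

There are two cases.

1. **$c_0<0$.** The equatorial plane is accessible. Such constants always lie in $\mathcal A$.
2. **$c_0>0$.** The equatorial plane is not accessible. The signs of $G$ on $[-m,0]$ force

$$
G=\lambda(x+x_1)(x+x_2)(x-x_3),\qquad 0<x_1<x_2\le k,\qquad \lambda x_3<0. \tag{4}
$$

The last inequality follows from $c_0=-\lambda x_1x_2x_3$.

### C. Types of radial motion

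For generic constants, $R>0$ wherever $\Delta\le0$. We define the *type* $(n_0,n_1,n_2)$ by the numbers of zeros of $R$ in $(r_n,0)$, $(0,r_-)$ and $(r_+,r_c)$.

#### 1. Restrictions on the zeros

We use the argument principle as in the Routh–Hurwitz method. On the imaginary axis,

$$
R(iu)=G(-u^2)+2iu(k-u^2).
$$

As $u$ increases from $0$, this curve starts at $c_0$ and stays in the upper half-plane until $u=\sqrt k$. There it equals $p(-k)^2>0$. It then stays in the lower half-plane, and its direction tends to that of $-\lambda$.

The total change of argument is $\pi(N_--3)$, where $N_-$ counts the zeros with negative real part. The first arc contributes $-\pi$ if $c_0<0$ and $0$ otherwise. The second contributes $-\pi$ if $\lambda>0$ and $0$ otherwise. Hence

$$
N_-=3-\mathbf 1_{c_0<0}-\mathbf 1_{\lambda>0},\qquad n_0\le N_-,\qquad n_1+n_2\le 6-N_-. \tag{5}
$$

The parities of the $n_i$ follow from the signs of $R$ at $0$, at the horizons and at infinity.

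- **$\lambda>0$, $c_0<0$.** Here $n_0=1$, $n_1$ is odd, $n_2$ is even and $n_1+n_2\le5$. This leaves six types.
- **$\lambda>0$, $c_0>0$.** By (1) and (4), $R>0$ for $r\ge0$. The type is $(0,0,0)$ or $(2,0,0)$.
- **$\lambda<0$, $c_0<0$.** Here $n_0\in\{0,2\}$, both $n_1$ and $n_2$ are odd, and $n_1+n_2\le4$. This leaves six types.
- **$\lambda<0$, $c_0>0$.** By (4), a positive zero satisfies
$$
|\lambda|\,(r^2+x_1)\,\frac{r^2+x_2}{r^2+k}\,\Big(r-\frac{x_3}{r}\Big)=2 .
$$
The left side is negative for $r^2<x_3$ and then increases from $0$ to $\infty$. So there is exactly one positive zero, and it lies beyond $r_+$. The type is $(1,0,1)$ or $(3,0,1)$.

#### 2. Types that always occur

Each construction below survives small changes of the constants, so the constants can be taken generic.

(i) For $\beta=k=0$ we have $R=r^2(\alpha^2r^2-\Delta)$. For small $\alpha\neq0$, the zeros of the bracket are close to those of $\Delta$. They give the counts $(1,1,2)$ if $\lambda>0$ and $(0,1,1)$ if $\lambda<0$. For large $\alpha$ they are asymptotic to $\pm a/\alpha$ and $\pm\alpha/\sqrt{-\lambda}$, which gives $(1,1,0)$ and $(2,1,1)$.

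Now take $k>0$ small. With $\beta=0$ we have $c_0<0$, and the double zero at the origin becomes a complex pair near $\pm i\sqrt k$. This realises the four types just listed. With $\beta^2=a^2k$, it splits instead into $0$ and a zero near $2k/a^2$. Lowering $\beta^2$ slightly makes $c_0<0$ and both zeros positive. This realises $(1,3,2)$, $(0,3,1)$, $(1,3,0)$ and $(2,3,1)$.

(ii) Take $k=a^2$ and $p=\alpha(x+a^2)$ with $\alpha$ large. Then $c_0>0$ and $R=(r^2+a^2)[\alpha^2(r^2+a^2)-\Delta]$. This has no real zero if $\lambda>0$, and two simple real zeros if $\lambda<0$. A small increase of $k$ gives $dG/dx<0$ at the zero $x=-a^2$, so the constants enter $\mathcal A$. This realises $(0,0,0)$ and $(1,0,1)$.

(iii) Take $k>0$, $\beta=a\sqrt k$ and $\alpha$ so large that $c_2>0$ and $R(-1)>0$. Both $G$ and $R$ are negative just left of the origin. Raising $\beta$ slightly gives constants in $\mathcal A$ with $c_0>0$ and $n_0\ge2$. This realises $(2,0,0)$ and $(3,0,1)$.

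(iv) Let $\lambda<0$ and $\beta=0$, so that $R=r^4(\alpha^2-Z)$ with $Z=\Delta(r^2+k)/r^4$. Fix $r_a>r_+$ with $\Delta(r_a)>|\lambda|r_a^4$. Let $-r_b$ minimise $Z$ on $r<0$. We have

$$
Z(-r)\ge k\big(|\lambda|+\eta/r^2\big)\quad(r>0),\qquad Z(-k^{1/4})=|\lambda|k+O(\sqrt k)\quad(k\to\infty).
$$

For large $k$ it follows that $r_b>r_a$ and $Z(r_b)<Z(-r_b)<Z(r_a)$. Any $\alpha^2$ between $Z(r_b)$ and $Z(r_a)$ gives $n_2=3$. Choosing it below or above $Z(-r_b)$ realises $(0,1,3)$ or $(2,1,3)$.

Only $(1,1,4)$ and $(1,5,0)$ remain. For the rest of Sec. II C we take $\lambda>0$.

#### 3. Bound orbits outside the event horizon

For $r>0$ put $x=r^2$ and $D(x)=\Delta(r)$, and let a prime denote $d/dx$. Where $D>0$, define

$$
W=\sqrt{D\,(x+k)} .
$$

Then $R=p^2-W^2$, so turning points are intersections of the straight line $p$ with $\pm W$. Differentiation gives

$$
4W^3W''=(x+k)^2\Big[2DD''-\Big(D'-\frac{D}{x+k}\Big)^2\Big]. \tag{6}
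$$

Write $z=\lambda r^3$, $q=\sqrt{r(1-z)}$ and $s_j=(j\lambda)^{-1/3}$, so that $z=1/j$ at $r=s_j$. Then

$$
xD'=D+q^2-a^2,\qquad D''=\frac{1-4z}{2r^3},\qquad \frac{d}{dr}\frac{\Delta}{r^2}=\frac{2(q^2-a^2)}{r^3}. \tag{7}
$$

By Rolle's theorem, $q^2-a^2$ vanishes at some $r_*\in(r_-,r_+)$ and again in $(r_+,r_c)$. It is concave in $r$, with its maximum at $s_4$. Hence $r_*<s_4$, and on $(0,s_4]$ the difference $q-a$ has the sign of $r-r_*$.

Suppose that $p$ is tangent to $W$ at $x$, so that $\beta=W-xW'$, and put $Y=Dk/(x+k)$. Equation (7) gives $\beta=W(Y+a^2-q^2)/(2D)$, while $k=YW^2/D^2$. From (3) and (6) we obtain

$$
c_0=\frac{W^2}{4D^2}\big[Y-(q-a)^2\big]\big[Y-(q+a)^2\big], \tag{8}
$$

$$
\operatorname{sgn}W''=\operatorname{sgn}\big[r(1-4z)D-(Y+q^2-a^2)^2\big]. \tag{9}
$$

*Necessity.* Assume type $(1,1,4)$, so $c_0<0$. Changing the sign of $p$ if needed, we have $p>W$ between the two middle exterior zeros. The function $(W-\beta)/x$ then has an interior minimum on that interval. Lower $\alpha$ to this minimum value. This leaves $c_0$ unchanged and makes $p$ tangent to $W$ at a point with $W''\ge0$.

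At that point $r\le s_4$ by (6), so $q>a$. Equation (8) gives $Y>(q-a)^2$, and hence $Y+q^2-a^2>2q(q-a)>0$. Inserting this in (9) yields $r<s_4$ and $S(r)>0$, where

$$
S=\frac{\Delta}{r^2}-\frac{4(1-z)(q-a)^2}{r^2(1-4z)}=\eta-\frac3r+\frac{2aq}{r^2}-\frac{3(q-a)^2}{r^2(1-4z)} .
$$

Differentiate the second form using $dq/dr=(1-4z)/(2q)$. All terms cancel except one:

$$
\frac{dS}{dr}=\frac{6(q-a)^2(1-10z)}{r^3(1-4z)^2}. \tag{10}
$$

Thus $S$ increases on $(0,s_{10})$ and decreases on $(s_{10},s_4)$. Since $S(r_*)<0<S(r)$ and $r>r_*$, we must have $s_{10}>r_*$ and $S(s_{10})>0$. Explicitly,

$$
a^2<\tfrac{9}{10}s_{10},\qquad \Delta(s_{10})>6\Big(\sqrt{\tfrac9{10}s_{10}}-a\Big)^2 . \tag{11}
$$

*Sufficiency.* If (11) holds, then $s_{10}\in(r_+,r_c)$. At this radius choose $Y$ slightly above $(q-a)^2$, put $k=xY/(D-Y)>0$, and let $p$ be the tangent to $W$. Equations (8) and (9) give $c_0<0$ and $W''>0$. A small increase of $\alpha$ opens an interval with $R>0$, flanked by intervals with $R<0$. After a generic perturbation the type is $(1,1,4)$.

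The value $Y=(q-a)^2$ belongs to the corotating equatorial circular orbit, and $S>0$ is its stability condition. The spacetimes admitting such stable orbits were charted in [12]. The argument above shows that no inclined or eccentric orbit is bound outside that set of spacetimes.

#### 4. Two bound orbits inside the Cauchy horizon

On $0<r<r_-$ we have $D>0$ and $D''>0$. Also $D'<0$, because $D'$ increases and is negative at $r_-$. Define

$$
\Sigma=\sqrt{2DD''},\qquad h=\frac{D'+\Sigma}{D},\qquad U=-\frac{3D''}{D'''}=2x(1-4z),\qquad T=h-\frac1U .
$$

By (6), $W''$ is a positive smooth multiple of $h-1/(x+k)$. With $\nu=3\Sigma/(2D)>0$, differentiation gives

$$
h'+h^2=\frac{3D''}{D}+\frac{3D'\Sigma}{2D^2}+\frac{D'''}{\Sigma}=\nu T. \tag{12}
$$

Since $U'=2-20z$, it follows that $T'=(\nu-h-1/U)\,T+(1-20z)/U^2$. Equivalently,

$$
(IT)'=I\,\frac{1-20z}{U^2},\qquad I=D^{3/2}\exp\int\Big(\frac1U-\frac h2\Big)dx . \tag{13}
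$$

Near $r=0$ we have $h=O(r^{-3/2})$ and $1/U\sim1/(2r^2)$, so $T<0$. Near $r_-$ we have $h\to-\infty$, so again $T<0$. By (13), $T$ is positive somewhere if and only if $s_{20}<r_-$ and $T>0$ at $s_{20}$. Using (7), this reads

$$
\Delta(s_{20})>0,\qquad 0<a^2-\tfrac{19}{20}s_{20}<\tfrac38\Delta(s_{20})+\sqrt{\tfrac45\,s_{20}\,\Delta(s_{20})}. \tag{14}
$$

*Necessity.* Assume type $(1,5,0)$, with positive zeros $r_1<\dots<r_5$. Suppose $p$ vanished in $[0,r_4^2]$. Beyond that point $p^2/(x+k)$ would increase while $D$ decreases, so $r_4$ and $r_5$ could not both be zeros. We may therefore take $p>0$ on $[0,r_4^2]$.

The derivative of $W-p$ then has signs $-,+,-,+$ at $r_1,\dots,r_4$. So $W''$ is negative at one point and positive at a later point $\hat x$. Between the last zero of $W''$ before $\hat x$ and $\hat x$ itself, $h$ is positive and $1/h-x$ drops from $k$ to a smaller value. By (12), $(1/h-x)'=-\nu T/h^2$. Hence $T>0$ somewhere, and (14) holds.

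*Sufficiency.* Assume (14). Let $x_0$ be the left end of the interval on which $T>0$; there $z<1/20$. For $\hat x\ge x_0$ close to $x_0$, put $k=1/h(\hat x)-\hat x$ and let $p$ be the tangent to $W$ at $\hat x$. Then $W''(\hat x)=0$, and by (12) $W'''(\hat x)$ has the sign of $T(\hat x)$.

For $\hat x=x_0$ we find $k=x_0(1-8z)>0$, and $R$ has a fourfold zero. At this zero,

$$
0=(r\partial_r-1)(r\partial_r-2)(r\partial_r-4)R=40\lambda r^6-4r^3-8c_0 ,
$$

so $c_0=r^3(10z-1)/2<0$.

For slightly larger $\hat x$ we still have $k>0$ and $c_0<0$, and now $W'''(\hat x)>0$. Steepen $p$ slightly about the point of contact. The triple zero splits into three simple zeros, around which $R$ has signs $+,-,+,-$. Since $R(0)<0$ and generically $R(r_-)>0$, the type is $(1,5,0)$.

This completes the proof of the classification.

**Theorem 1.** *In a non-extremal rotating black string-(anti-)de Sitter spacetime, all generic constants of motion have one of the types in Tables I and II. For $\lambda<0$, all eight types occur in every such spacetime. For $\lambda>0$, regions I–VI are always non-empty. Region VII is non-empty if and only if (11) holds, and region VIII if and only if (14) holds.*

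The tables use the orbit names of [5,6]: transit (TrO), escape (EO), two-world escape (TEO), bound (BO) and many-world bound (MBO). The prefix C marks an orbit that crosses $r=0$. The subscripts $-$, in and out mean $r<0$, $0<r<r_-$ and $r_+<r<r_c$.

**Table I.** Orbit types for $\lambda>0$. Regions I–IV are those found in [6].

| Region | Type | Orbits | Occurs |
|---|---|---|---|
| I | (1,1,0) | EO$_-$, TEO | always |
| II | (2,0,0) | EO$_-$, CTEO | always |
| III | (1,1,2) | EO$_-$, MBO, EO | always |
| IV | (0,0,0) | TrO | always |
| V | (1,3,0) | EO$_-$, BO$_{\rm in}$, TEO | always |
| VI | (1,3,2) | EO$_-$, BO$_{\rm in}$, MBO, EO | always |
| VII | (1,1,4) | EO$_-$, MBO, BO$_{\rm out}$, EO | iff (11) |
| VIII | (1,5,0) | EO$_-$, two BO$_{\rm in}$, TEO | iff (14) |

**Table II.** Orbit types for $\lambda<0$. All of them always occur.

| Type | Orbits | Type | Orbits |
|---|---|---|---|
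| (0,1,1) | MBO | (2,1,1) | BO$_-$, MBO |
| (0,3,1) | BO$_{\rm in}$, MBO | (2,3,1) | BO$_-$, BO$_{\rm in}$, MBO |
| (0,1,3) | MBO, BO$_{\rm out}$ | (2,1,3) | BO$_-$, MBO, BO$_{\rm out}$ |
| (1,0,1) | CMBO | (3,0,1) | BO$_-$, CMBO |

#### 5. Sharp bounds on the cosmological constant

Let $z_*=\lambda r_*^3\in(0,1/4)$. Then $a^2=r_*(1-z_*)$ and

$$
\Delta(r_*)=r_*^2-(1+2z_*)r_*-z_*(1-z_*).
$$

So $\Delta(r_*)<0$ is equivalent to $\lambda>\lambda_e(z_*)$, where

$$
\lambda_e(z)=\frac{8z}{(1+2z+\zeta)^3}=\frac{64(\zeta-1)}{(\zeta+1)^2(\zeta+3)^3},\qquad \zeta=\sqrt{1+8z}.
$$

The logarithmic derivative with respect to $\zeta$ is $4(3-\zeta^2)/[(\zeta^2-1)(\zeta+3)]$. Hence $\lambda_e$ increases on $(0,1/4)$. Non-extremal horizons require $\lambda<\lambda_e(1/4)=16/(3+2\sqrt3)^3$ [12].

For each such $\lambda$, the equation $\lambda=\lambda_e(z_*)$ defines an extremal string with $r_-=r_+=r_*$. Since $\partial\Delta/\partial(a^2)>0$ at $r_*$, lowering $a$ slightly makes it non-extremal.

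*Region VII.* If (11) holds, then $\Delta(s_{10})>0$, so $1-\lambda s_{10}^2>0$ and $\Delta(s_{10})$ increases with $a$. Raising $a^2$ to $9s_{10}/10$ gives $s_{10}^2-\frac65s_{10}-\frac9{100}>0$, that is, $\lambda<\lambda_e(1/10)$.

Conversely, for such $\lambda$ the extremal string has $r_*<s_{10}$ and $S(r_*)=0$. By (10) it satisfies (11), and so do strings with slightly smaller $a$.

*Region VIII.* Condition (14) implies $z_*>1/20$, and hence $\lambda>\lambda_e(1/20)$.

Conversely, take an extremal string with $1/20<z_*<1/4$. Since $(2DD''-D'^2)'=2DD'''$, the function

$$
h=\frac{2DD''-D'^2}{D\,(\Sigma-D')}
$$

stays bounded as $r\uparrow r_*$. Thus $IT\to0$ there. By (13), $IT$ decreases between $s_{20}$ and $r_*$, so $T>0$ at $s_{20}$. Condition (14) therefore holds, and it persists for slightly smaller $a$.

**Theorem 2.** *Let $\lambda>0$. A non-extremal string with a bound orbit outside its event horizon (region VII) exists if and only if*

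$$
\lambda<\frac{100\,(17\sqrt5-38)}{27}\approx0.0487 .
$$

*A non-extremal string with two bound orbits of equal constants of motion inside its Cauchy horizon (region VIII) exists if and only if*

$$
0.0336\approx\frac{400}{(11+2\sqrt{35})^3}<\lambda<\frac{16}{(3+2\sqrt3)^3}\approx0.0592 .
$$

In particular, region VIII cannot appear at the small values of $\lambda$ used in [3,6]. For $a\to0$, condition (11) reduces to the known static limit $\lambda<12/15^4$.

### D. Analytical solution of geodesic equations

For generic constants the curve $X:\ y^2=R(r)$ has genus two, and $d\gamma=\omega:=dr/y$. In [3,6], $r$ is written through a quotient of derivatives of the Kleinian sigma function. Its argument contains a function $f$ defined implicitly by $\sigma(f(\gamma),\gamma)=0$. We now ask when the Weierstrass function is enough.

#### 1. r motion: the elliptic cases

The period criterion below belongs to the classical reduction theory of Abelian integrals [17]. The infinite branching in the non-reducible case goes back to Jacobi; see [18]. Deducing density from rational periods is a standard idea for flat surfaces [19]. What must be proved here is that the three constants of motion vary the periods freely, in every fixed spacetime.

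Let $\Pi\subset\mathbb C$ be the group of periods of $\omega$. Complex conjugation on $X$ reverses the intersection form, so it splits $H_1(X,\mathbb Q)$ into two planes. On integral bases of these planes, $\omega$ has real periods $A_1,A_2$ and imaginary periods $iB_1,iB_2$. Neither pair vanishes, by Riemann's bilinear inequality. Hence $\Pi$ is a lattice if

$$
[A_1:A_2]\ \text{ and }\ [B_1:B_2]\ \text{ are both rational}, \tag{15}
$$

and otherwise $\Pi$ is not discrete.

Suppose (15) holds. Integrating $\omega$ from a branch point defines a covering $X\to\mathbb C/\Pi$ of some degree $n$. The pull-back of $\wp$ is even in $y$, so it is a rational function $\Phi(r)$ of degree $n$. The radial motion is then given by

$$
\Phi(r)=\wp(\gamma-\gamma_{\rm in};\Pi). \tag{16}
$$

Suppose (15) fails, and assume a relation $\sum_jf_j(\gamma)\,r(\gamma)^j=0$ for a non-constant $r(\gamma)$, with $f_j$ meromorphic on $\mathbb C$. Clearing denominators, we may take the $f_j$ entire. Continuation around the cycles of $X$ gives

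$$
\sum_jf_j(\gamma+\varpi)\,r(\gamma)^j=0\qquad\text{for all }\varpi\in\Pi .
$$

Since $\Pi$ accumulates at $0$, this holds for all complex $\varpi$. As $r(\gamma)$ takes infinitely many values, every $f_j$ vanishes.

It remains to see how often (15) holds. For a polynomial $P$ of degree at most six, $P\,dr/y^3$ has no residues and defines a class $[P]\in H^1(X,\mathbb C)$. From (1),

$$
[\omega]=[R],\qquad \partial_\alpha[\omega]=-[r^2p],\qquad \partial_\beta[\omega]=-[p],\qquad \partial_k[\omega]=\tfrac12[\Delta]. \tag{17}
$$

If $[P]=0$, then $P\,dr/y^3$ has a primitive that is odd in $y$. This primitive has at most simple poles at the branch points and no other poles. It is therefore $H(r)/y$ with $\deg H\le3$, and

$$
P=R\,\partial_rH-\tfrac12H\,\partial_rR .
$$

Because $R$ has no $r^5$ term, $\deg P\le6$ holds exactly when $H$ has no $r^2$ term. The four classes (17) are thus independent whenever the seven polynomials

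$$
r^2p,\quad p,\quad \Delta,\quad R,\quad r\partial_rR,\quad 6r^2R-r^3\partial_rR,\quad \partial_rR
$$

are independent.

Their determinant is a polynomial in $(\alpha,\beta,k)$. At $(1,0,0)$ the first two are $r^4$ and $r^2$. Modulo these, the other five are

$$
a^2-2r,\quad \lambda r^6+2r^3,\quad 6\lambda r^6+6r^3,\quad 2c_4r^6+6r^5,\quad 6\lambda r^5+4c_4r^3-2a^2r .
$$

For $a\lambda\ne0$, the second and third span $r^6$ and $r^3$. The fourth then gives $r^5$, the fifth gives $r$, and the first gives $1$. So the determinant does not vanish identically.

Outside its zero set, the map $(\alpha,\beta,k)\mapsto[A_1:A_2:B_1:B_2]\in\mathbb{RP}^3$ is a local diffeomorphism. In $\mathbb{RP}^3$, condition (15) defines a dense countable union of lines. This proves the following theorem.

**Theorem 3.** *Fix any spacetime as in Sec. II A, and consider non-constant radial motion with generic constants. If (15) holds, $r(\gamma)$ is an algebraic function of a Weierstrass function, given by (16). Otherwise it satisfies no nontrivial polynomial equation with coefficients meromorphic in $\gamma\in\mathbb C$. The constants satisfying (15) have measure zero and are dense in every non-empty region of Tables I and II.*

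#### 2. r motion: explicit solutions of lowest degree

The degree $n=1$ is impossible, because $X$ has genus two. Suppose $n=2$. Since $\omega$ vanishes over $r=\infty$, this is a critical point of $\Phi$. So $\Phi$ is a Möbius function of $(r-r_0)^2$ for some $r_0$, and

$$
R=\frac{4\Phi^3-g_2\Phi-g_3}{(\partial_r\Phi)^2}
$$

is even in $r-r_0$. The missing $r^5$ term forces $r_0=0$, which contradicts the term $2r^3$ in $R$. Hence $n\ge3$.

Degree three is attained by adapting the cubic reduction of Hermite and Goursat [20]. For real $\ell$ put

$$
C=\frac{2}{5\lambda},\qquad b=\frac{5k+\ell^2}{4},
$$

$$
R_1=(r-\ell)(r^2+b)+C,\qquad R_2=(r-\ell)(r+\ell)^2+4C .
$$

The odd part of $\lambda R_1R_2$ is $2r(r^2+k)$. Therefore $R=\lambda R_1R_2$ precisely when

$$
c_4=\lambda(b-2\ell^2),\qquad c_2=\lambda\ell(\ell^3-2b\ell-3C),\qquad c_0=\lambda(C-b\ell)(4C-\ell^3). \tag{18}
$$

For a fixed spacetime these are three algebraic equations for $(\alpha,\beta,k,\ell)$.

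Substitute $v=r^2+C/(r-\ell)$. Then $R_1=(r-\ell)(v+b)$, and expansion shows that

$$
(\partial_rv)^2(r-\ell)R_2=\delta(v):=4v(v-\ell^2)^2-4\ell C(9v-\ell^2)-27C^2 .
$$

Hence $(dv/d\gamma)^2=\lambda(v+b)\,\delta(v)$. For $\xi=1/(v+b)$ this becomes

$$
\Big(\frac{d\xi}{d\gamma}\Big)^2=\lambda\,\xi^3\,\delta(\xi^{-1}-b)=:\sum_{i=0}^3a_i\xi^i .
$$

Here $a_3/\lambda=\delta(-b)$ is the discriminant of $R_1$, which is non-zero for generic constants. The usual linear substitution now gives

$$
\frac{r-\ell}{(r-\ell)(r^2+b)+C}=\frac1{a_3}\Big[4\wp(\gamma-\gamma_{\rm in};g_2,g_3)-\frac{a_2}{3}\Big], \tag{19}
$$

$$
g_2=\frac{a_2^2}{12}-\frac{a_1a_3}{4},\qquad g_3=\frac{a_1a_2a_3}{48}-\frac{a_2^3}{216}-\frac{a_0a_3^2}{16}.
$$

Equation (19) is a cubic for $r$, so it gives $r(\gamma)$ in radicals of $\wp$. The initial data fix $\gamma_{\rm in}$ and the branch.

#### 3. θ, φ, t and w motion

With $x=-a^2\cos^2\theta$, Eq. (2) becomes $(dx/d\gamma)^2=4xG(x)$, which is elliptic or elementary for all constants. The coordinates $\varphi$, $t$ and $w$ are sums of Abelian integrals in $r$ and $\theta$, evaluated in [3,6]. Under (15), the endpoints of these integrals are known from (16) without solving an equation on the theta divisor. We do not claim that the radial integrals of the third kind become elliptic.

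### E. Orbits

We close with exact examples in regions VII and VIII. It is convenient to restore $M$, so that $R=G(r^2)+2Mr(r^2+k)$, $\lambda=\Lambda/3$ and $C=2M/(5\lambda)$. The choice $\ell=6$, $b=11$, $C=60$ gives

$$
\begin{aligned}
R&=\lambda(r-1)(r-2)(r-3)(r^3+6r^2-36r+24)\\
&=\lambda(r^6-61r^4+300r^3-576r^2+480r-144).
\end{aligned}
$$

Thus $M=150\lambda$, $k=8/5$ and $G(-k)=77168\lambda/125$. The positive zeros are $r_1\approx0.78$, $1$, $2$, $3$ and $r_5\approx3.105$.

To find a spacetime with this radial polynomial, choose $x_p>0$ and put

$$
p=\alpha(x-x_p),\qquad \alpha^2=\frac{G(-k)}{(x_p+k)^2}.
$$

Then $\Delta=(p^2-R)/(r^2+k)$ is a polynomial of the required form, with

$$
\eta=\alpha^2+\tfrac{313}{5}\lambda,\qquad a^2=\frac{\alpha^2x_p^2+144\lambda}{k}.
$$

Both are positive multiples of $\lambda$, so $\eta+\lambda a^2=1$ fixes a unique $\lambda>0$. If $R(\sqrt{x_p})>0$, then $\Delta$ is negative at $\sqrt{x_p}$ and positive at every positive zero of $R$. This locates the horizons.

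1. For $x_p=4/5$, both $r_-$ and $r_+$ lie in $(r_1,1)$, and $r_c>r_5$. The constants are in region VII, with an exterior bound orbit on $2\le r\le3$.
2. For $x_p=97/10$, we have $r_5<\sqrt{x_p}<7/2$ and $\Delta(7/2)\approx0.32\lambda>0$. All three positive horizons lie beyond $r_5$. The constants are in region VIII, with inner bound orbits on $[r_1,1]$ and $[2,3]$.

In both cases $(d\xi/d\gamma)^2=4\lambda(\xi^3+3\xi^2-105\xi+1)$, and the radial motion is

$$
\frac{r-6}{(r-1)(r-2)(r-3)}=\wp\big(\sqrt\lambda\,(\gamma-\gamma_{\rm in});\,432,\,-432\big)-1 .
$$

## III. CONCLUSION

The generic radial motion around a non-extremal rotating black string with $\Lambda\ne0$ has exactly sixteen types. Only two depend on the spin and on the size of $\Lambda$, and conditions (11) and (14) say exactly when they occur. This replaces the parameter diagrams of [3,6] by a classification valid for all non-extremal parameters. It also gives a sharp upper bound on $\Lambda M^2$ for exterior bound orbits, including those of light with $J\neq0$.

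For almost all constants of motion, the Kleinian solution for $r$ cannot be replaced by an algebraic function of elliptic functions. On a dense set it can, and Eq. (19) gives solutions of the lowest possible degree. We have not classified extremal strings, naked singularities, or the non-generic constants on the boundaries between regions.
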